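\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathfrak{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\sotimes}{\mathbin{\widetilde{\otimes}}}

\begin{document}

\title{\bfseries Stein's equation on Wiener chaos: a short proof of moderate
deviations under the fourth moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moderate deviation principle of Schulte and Th\"ale for multiple stochastic
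integrals of a fixed order $q$ is derived directly from Stein's equation and
hypercontractivity. The proof consists of one moment estimate and one elementary
comparison with Gaussian tails, and the same two lemmas give the accompanying
deviation inequalities with explicit constants. For every $q\geq 3$ the argument
enlarges the range of scales, and the resulting range is shown to be optimal. The
sample bispectrum of a spherical Gaussian random field serves as an illustration.
\end{abstract}

\section{Introduction}

The fourth moment theorem of Nualart and Peccati \cite{NuPe} describes when a
sequence in a fixed Wiener chaos is asymptotically Gaussian. Let $q\geq 2$, let
$F_n=I_q(h_n)$ be the multiple stochastic integral of a symmetric kernel $h_n$ of
norm one, and put
\begin{equation}\label{eq:K}
K_n:=\max_{r=1,\ldots,q-1}\|h_n\otimes_r h_n\|\,,
\end{equation}
where $\otimes_r$ is the contraction of order $r$. Then $F_n$ converges in law to
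a centred Gaussian random variable with variance $q!$ if and only if $K_n\to0$,
and this happens if and only if the fourth cumulant of $F_n$ tends to zero.

Schulte and Th\"ale \cite{ST} showed that the same condition governs moderate
deviations. Their main result, \cite[Theorem 1]{ST}, is a moderate deviation
principle for $a_n^{-1}F_n$ whenever $a_n\to\infty$ and
$a_n=o(K_n^{-\alpha(q)/(q-1)})$, where
\begin{equation}\label{eq:alpha}
\alpha(q):=\frac{q+2}{3q+2}\quad\text{for even $q$}\,,\qquad
\alpha(q):=\frac{q^2-q-1}{q(3q-5)}\quad\text{for odd $q$}\,.
\end{equation}
They also obtained a Cram\'er-type estimate and a concentration inequality. Their
proof bounds the cumulants of all orders by means of the diagram formula,
Nishizeki's theorems on matchings in regular multigraphs \cite{Ni} and a
generalized Cauchy-Schwarz inequality. The bounds are then inserted into the large
deviation theory of \cite{SS} and the transfer theorem of \cite{DE}.

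The purpose of this paper is to give a direct proof which needs none of these
tools. From the theory of Wiener chaos it takes only integration by parts, the
product formula and hypercontractivity. It also replaces $\alpha(q)$ by $1/2$.
This is an improvement for all $q\geq3$, and no larger exponent is possible.

\medskip

Let us explain the idea. The standardized variable $Y=F_n/\sqrt{q!}$ satisfies
$\EE[Yf(Y)]=\EE[\tau f'(Y)]$ with a random variable $\tau$ close to $1$. The usual
Malliavin-Stein argument \cite{NP09} compares $\PP(Y\geq y)$ with the standard
Gaussian tail and makes an error $\EE|\tau-1|$, which is much larger than the
probabilities of interest. We compare instead with the two Gaussian tails of
variances $1-\eps$ and $1+\eps$. Each comparison is needed in one direction only,
and the signs in Stein's equation then reduce the error to
$\EE(|\tau-1|-\eps)_+$. By hypercontractivity, this is negligible at speed $a_n^2$
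as soon as $a_n^{2q-2}K_n\to0$.

Several ingredients come from earlier work. The identity for $\tau$ and its chaos
expansion are those of Nualart and Ortiz-Latorre \cite{NOL} and of Nourdin and
Peccati \cite{NP09}. Viens \cite{Vi} used the sign of the derivative of Stein's
solution to bound tails when $\tau\leq1$ or $\tau\geq1$ almost surely, and our
Lemma~\ref{lem:comparison} is a version of his idea with an error term. Chen, Fang
and Shao \cite{CFS} obtained Cram\'er-type estimates from Stein identities under
boundedness assumptions. The closest result is due to Fang and Koike
\cite[Section 3.2]{FK}, from whom we take the device of working with moments whose
order is comparable to the squared deviation. Through $p$-Wasserstein bounds they
prove a Cram\'er-type estimate in terms of finer tensor norms. Expressed through
$K_n$, it contains a logarithmic factor and covers deviations up to order
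$K_n^{-1/(2q)}$, which for $q\leq4$ is less than the range in \cite{ST}. The
$p$-Wasserstein inequality of Ledoux, Nourdin and Peccati
\cite[Proposition 3.4]{LNP} has been combined with hypercontractivity by Chen and
Li \cite{CL}. Our Theorem~\ref{thm:MDP} could also be extracted from these
transport bounds by a coupling argument, although we have not seen it stated. The
proof below requires no transport inequality and no coupling.

\medskip

Section~\ref{sec:prelim} collects notation and the standard facts we use. The
results are formulated in Section~\ref{sec:results} and applied to spherical random
fields in Section~\ref{sec:sphere}. Section~\ref{sec:proofs} contains their proofs.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable and
$x_+:=\max(x,0)$.

\paragraph{Moderate deviation principles.}
Let $0<a_n\to\infty$. A sequence $(a_n^{-1}X_n:n\geq1)$ of real random variables
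satisfies a moderate deviation principle (MDP) with speed $a_n^2$ and rate function
$\cI(z)=z^2/(2\sigma^2)$ if
$$
\limsup_{n\to\infty}a_n^{-2}\log\PP(a_n^{-1}X_n\in B)\leq-\inf_B\cI
\qquad\text{and}\qquad
\liminf_{n\to\infty}a_n^{-2}\log\PP(a_n^{-1}X_n\in U)\geq-\inf_U\cI
$$
for all closed sets $B\subset\RR$ and all open sets $U\subset\RR$.

\paragraph{Gaussian tails.}
Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution
function, and put $\Psi:=1-\Phi$. We use the elementary bounds
\begin{equation}\label{eq:mills}
x\Psi(x)\leq\varphi(x)\leq(1+x)\Psi(x)\qquad\text{and}\qquad
\varphi(x+1)\leq\Psi(x)\leq\tfrac12e^{-x^2/2}\,,\qquad x\geq0\,.
\end{equation}
In particular, $\log\Psi(x)\sim-x^2/2$ as $x\to\infty$.

\paragraph{Wiener chaos and contractions.}
Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\cH$.
The norm of any tensor power $\cH^{\otimes k}$ is denoted by $\|\cdot\|$, and
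$\cH^{\odot k}$ is the subspace of symmetric tensors. The multiple integral $I_k$
is the continuous linear map on $\cH^{\odot k}$ with
$I_k(e^{\otimes k})=H_k(X(e))$ for unit vectors $e$, where $H_k$ is the monic
Hermite polynomial of degree $k$. It satisfies $\|I_k(g)\|_2=\sqrt{k!}\,\|g\|$, and
Nelson's hypercontractivity theorem \cite[Section 2.8]{NPbook} gives
\begin{equation}\label{eq:hyper}
\|I_k(g)\|_p\leq(p-1)^{k/2}\sqrt{k!}\,\|g\|\,,\qquad p\geq2\,.
\end{equation}
For $h\in\cH^{\odot q}$, the contraction $h\otimes_rh\in\cH^{\otimes(2q-2r)}$ is
obtained from $h\otimes h$ by pairing $r$ coordinates of the first factor with $r$
coordinates of the second. Its symmetrization $h\sotimes_rh$ satisfies
$\|h\sotimes_rh\|\leq\|h\otimes_rh\|\leq\|h\|^2$, and $h\otimes_rh\neq0$ if
$h\neq0$.

\paragraph{The Malliavin derivative.}
Let $F=I_q(h)$ with $h\in\cH^{\odot q}$, and let $DF$ be its Malliavin derivative.
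For every continuously differentiable $f:\RR\to\RR$ with bounded derivative,
Gaussian integration by parts \cite[Theorem 2.9.1]{NPbook} reads
\begin{equation}\label{eq:ibp}
\EE[Ff(F)]=\frac1q\,\EE\big[\|DF\|^2f'(F)\big]\,.
\end{equation}
Since $DF=qI_{q-1}(h)$, the product formula for multiple integrals yields
\begin{equation}\label{eq:product}
\frac1q\|DF\|^2=q!\,\|h\|^2
+q\sum_{r=1}^{q-1}(r-1)!\binom{q-1}{r-1}^2I_{2q-2r}(h\sotimes_rh)\,,
\end{equation}
see \cite[Section 5.2]{NPbook}.

\section{Main results}\label{sec:results}

Fix $q\geq2$ and kernels $h_n\in\cH^{\odot q}$ with $\|h_n\|=1$. Put
$F_n:=I_q(h_n)$, so that $\EE[F_n^2]=q!$, and define $K_n\in(0,1]$ by
\eqref{eq:K}.

\begin{theorem}\label{thm:MDP}
Let $(a_n:n\geq1)$ be a positive sequence such that
$$
\lim_{n\to\infty}a_n=\infty\qquad\text{and}\qquad
\lim_{n\to\infty}a_n^{2q-2}K_n=0\,.
$$
Then $(a_n^{-1}F_n:n\geq1)$ satisfies a MDP with speed $a_n^2$ and rate function
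$\cI(z)=z^2/(2q!)$.
\end{theorem}

It follows from \eqref{eq:alpha} that $\alpha(2)=1/2$ and $\alpha(q)<1/2$ for
$q\geq3$. Hence $K_n^{1/2}\leq K_n^{\alpha(q)}$, and the assumption
$a_n^{q-1}K_n^{\alpha(q)}\to0$ of \cite[Theorem 1]{ST} implies ours. That theorem
is therefore contained in Theorem~\ref{thm:MDP}.

To pass to the fourth cumulant $\cum_4(F_n)=\EE[F_n^4]-3(q!)^2$, recall from
\cite[Equation (5.2.6)]{NPbook} that
$\cum_4(F_n)\geq(q!)^2\sum_{r=1}^{q-1}\binom qr^2\|h_n\otimes_rh_n\|^2$. Thus
$$
K_n\leq L_n:=(q\,q!)^{-1}\sqrt{\cum_4(F_n)}\,,
$$
and we obtain the following extension of \cite[Corollary 2]{ST}.

\begin{corollary}\label{cor:MDP}
The MDP in Theorem~\ref{thm:MDP} holds whenever $a_n\to\infty$ and
$a_n^{4q-4}\cum_4(F_n)\to0$.
\end{corollary}

Particular sequences may satisfy the MDP on larger scales. As a condition in terms
of $K_n$, however, the assumption of Theorem~\ref{thm:MDP} cannot be weakened. As
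in \cite[Proposition 3]{ST}, the obstruction is a large Hermite summand; here we
give one summand extra weight.

\begin{proposition}\label{prop:sharp}
Let $(e_k:k\geq0)$ be an orthonormal sequence in $\cH$ and
$$
h_n:=\frac1{\sqrt{n^2+n}}\Big(\sqrt n\,e_0^{\otimes q}
+\sum_{k=1}^{n^2}e_k^{\otimes q}\Big)\,.
$$
Then $\|h_n\|=1$ and $K_n=\sqrt2/(n+1)$. For a positive sequence $a_n\to\infty$,
the MDP in Theorem~\ref{thm:MDP} holds if and only if $a_n^{2q-2}K_n\to0$.
\end{proposition}

We turn to estimates for fixed $n$.

\begin{theorem}\label{thm:LDI}
Let $0<\Delta_n\leq(q^{3q/2}K_n^{1/2})^{-1}$ and $z\geq0$, and put
$y:=z/\sqrt{q!}$.
\begin{itemize}
\item[(i)] If $1+y\leq\Delta_n^{1/(q-1)}$, then, for either sign,
$$
\bigg|\log\frac{\PP(\pm F_n\geq z)}{\Psi(y)}\bigg|
\leq\frac54\,\frac{(1+y)^{2q}}{\Delta_n^2}
\leq5\,\frac{1+y^3}{\Delta_n^{1/(q-1)}}\,.
$$
\item[(ii)] Without any restriction on $z$,
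$$
\PP(|F_n|\geq z)\leq
2\exp\Big(-\frac14\min\Big\{\frac{z^2}{q!},(z\Delta_n)^{2/q}\Big\}\Big)\,.
$$
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Both choices $\Delta_n=(q^{3q/2}K_n^{\alpha(q)})^{-1}$ and
$\Delta_n=(q^{3q/2}L_n^{\alpha(q)})^{-1}$ made in \cite[Theorem 5]{ST} are
admissible. The condition in part (i) holds if $\Delta_n\geq2^{q-1}$ and
$z\leq\frac12\Delta_n^{1/(q-1)}$. This gives \cite[Theorem 5(i)]{ST} with
$c_0=2^{q-1}$, $c_1=1/2$ and $c_2=5$.
\item[(ii)] In the arXiv version of \cite{ST}, the inequality corresponding to part
(ii) has $2^{q/2}$ in place of $q!$. The two numbers agree for $q=2$. For $q\geq3$
the printed inequality needs a change of normalization. Indeed, along a sequence
with $K_n\to0$ it would give $\Psi(z/\sqrt{q!})\leq\exp(-z^2/2^{2+q/2})$ for all
$z\geq0$, by the fourth moment theorem. This forces $q!\leq2^{1+q/2}$, which is
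false for $q\geq3$. The printed bound is valid for the standardized variable
$F_n/\sqrt{q!}$, and in that form it follows from part (ii).
\end{itemize}
\end{remark}

\section{Application to spherical Gaussian random fields}\label{sec:sphere}

Two of the three applications in \cite{ST} concern the second chaos, where our
range of scales is the same as theirs. The remaining one has $q=3$. Consider a
centred isotropic Gaussian random field on the two-dimensional sphere and
frequencies $n\leq u_n\leq v_n\leq2n$ with $n+u_n+v_n$ even. Let $F_n$ be the
sample bispectrum at these frequencies, normalized to have variance $6$; see
\cite[Chapter 9]{MP} or \cite[Section 6]{ST} for its definition.

\begin{theorem}
The normalized sample bispectrum satisfies the MDP in Theorem~\ref{thm:MDP}
whenever $a_n\to\infty$ and $a_n=o(n^{1/8})$. Theorem~\ref{thm:LDI} applies to it
with $q=3$ and $\Delta_n=3^{-9/2}(3n/4)^{1/4}$.
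\end{theorem}

\begin{proof}
By Lemma 9.6 and the proof of Theorem 9.7 in \cite{MP}, $F_n$ belongs to the third
chaos and $\cum_4(F_n)\leq432/n$. Hence $K_n\leq L_n\leq(3n/4)^{-1/2}$, and
Theorems~\ref{thm:MDP} and \ref{thm:LDI} apply.
\end{proof}

The corresponding range in \cite{ST} is $a_n=o(n^{5/48})$.

\section{Proofs of the main results}\label{sec:proofs}

We drop the index $n$ whenever it is fixed, and define
$$
Y:=\frac{F}{\sqrt{q!}}\,,\qquad\tau:=\frac{\|DF\|^2}{q\,q!}\,,\qquad
R(\eps):=\EE(|\tau-1|-\eps)_+\,,\quad\eps>0\,.
$$
Replacing $h$ by $-h$ changes neither $K$ nor $\tau$, so everything we prove for
$Y$ also holds for $-Y$. If $f$ is Lipschitz and has a right derivative $f'$ at
every point, then
\begin{equation}\label{eq:stein}
\EE[Yf(Y)]=\EE[\tau f'(Y)]\,.
\end{equation}
For $f\in C^1$ this is \eqref{eq:ibp} after re-scaling. In general, apply the $C^1$
case to $x\mapsto\eta^{-1}\int_x^{x+\eta}f(t)\,\mathrm{d}t$ and let
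$\eta\downarrow0$, using dominated convergence.

Our first lemma shows that $\tau$ is concentrated around $1$.

\begin{lemma}\label{lem:moment}
For all $\eps>0$ and $p\geq2$,
$$
R(\eps)\leq\eps\,\Big(\frac{(2p)^{q-1}K}{\eps}\Big)^p\,.
$$
\end{lemma}

\begin{proof}
Dividing \eqref{eq:product} by $q!$ and putting $k=q-r$, we get
$$
\tau-1=\sum_{k=1}^{q-1}\frac1{k!}\binom{q-1}{k}I_{2k}(h\sotimes_{q-k}h)\,.
$$
By \eqref{eq:hyper} and $\sqrt{(2k)!}\leq2^kk!$, it follows that
$$
\|\tau-1\|_p\leq K\sum_{k=1}^{q-1}\binom{q-1}{k}(2p-2)^k\leq(2p)^{q-1}K\,.
$$
Now use that $(x-\eps)_+\leq\eps(x/\eps)^p$ for $x\geq0$.
\end{proof}

The second lemma is the comparison with Gaussian tails. It relies on
\eqref{eq:stein} alone.

\begin{lemma}\label{lem:comparison}
For all $y\geq0$ and $v>0$,
\begin{equation}\label{eq:comparison}
-\EE(v-\tau)_+\leq\EE[\tau\one\{Y\geq y\}]-v\,\Psi(y/\sqrt v)\leq\EE(\tau-v)_+\,.
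\end{equation}
Consequently, for $0<\eps<1$,
\begin{equation}\label{eq:sandwich}
\frac{(1-\eps)\Psi(y/\sqrt{1-\eps})-R(\eps)}{1+\eps}\leq\PP(Y\geq y)\leq
\frac{(1+\eps)\Psi(y/\sqrt{1+\eps})+R(\eps)}{1-\eps}\,.
\end{equation}
\end{lemma}

\begin{proof}
The pair $(Y/\sqrt v,\tau/v)$ also satisfies \eqref{eq:stein}, so it suffices to
prove \eqref{eq:comparison} for $v=1$. Take the classical solution of Stein's
equation,
$$
f(x):=\frac{\Phi(\min(x,y))\,\Psi(\max(x,y))}{\varphi(x)}\,,
\qquad\text{and put}\qquad g(x):=xf(x)+\Psi(y)\,.
$$
The function $f$ is continuous, with right derivative $f'=g-\one_{[y,\infty)}$. The
inequality $|x|\Psi(|x|)\leq\varphi(x)$ gives $0\leq xf(x)\leq\Phi(y)$ for $x\geq0$
and $-\Psi(y)\leq xf(x)\leq0$ for $x\leq0$. Hence $0\leq g\leq1$, and in particular
$f$ is Lipschitz. For this $f$, identity \eqref{eq:stein} becomes
$$
\EE[\tau\one\{Y\geq y\}]-\Psi(y)=\EE[(\tau-1)g(Y)]\,,
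$$
and \eqref{eq:comparison} follows from $0\leq g\leq1$.

Next, write $R(\eps)=R_++R_-$ with $R_+:=\EE(\tau-1-\eps)_+$ and
$R_-:=\EE(1-\eps-\tau)_+$. Then
$$
(1-\eps)\PP(Y\geq y)-R_-\leq\EE[\tau\one\{Y\geq y\}]\leq(1+\eps)\PP(Y\geq y)+R_+\,.
$$
Combining this with the upper bound in \eqref{eq:comparison} for $v=1+\eps$ and
with the lower bound for $v=1-\eps$ gives \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MDP}]
Fix $t>0$ and $0<\eps<1$. Since $(2a_n^2)^{q-1}K_n\to0$, Lemma~\ref{lem:moment}
with $p=a_n^2$ shows that $a_n^{-2}\log R_n(\eps)\to-\infty$. By
\eqref{eq:sandwich} with $y=a_nt$, all limit points of
$a_n^{-2}\log\PP(\pm Y_n\geq a_nt)$ therefore lie between $-t^2/(2(1-\eps))$ and
$-t^2/(2(1+\eps))$. Letting $\eps\downarrow0$, we find that
\begin{equation}\label{eq:tails}
\lim_{n\to\infty}a_n^{-2}\log\PP(\pm Y_n\geq a_nt)=-t^2/2\,,\qquad t>0\,.
\end{equation}
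This is the MDP for $a_n^{-1}Y_n$ with rate function $t^2/2$. Indeed, a closed set
at distance $t>0$ from the origin is contained in $\{|x|\geq t\}$, and for distance
zero the upper bound is trivial. An open set containing $t>0$ contains an interval
$[t,t')$ with $t'>t$, and $\PP(a_n^{-1}Y_n\in[t,t'))\sim\PP(Y_n\geq a_nt)$ by
\eqref{eq:tails}. Negative points are treated in the same way, and removing the
origin from an open set does not change the infimum of the rate function.
Multiplication by $\sqrt{q!}$ completes the proof.
\end{proof}

The deviation inequalities come from the same two lemmas, with parameters depending
on $y$.

\begin{proof}[Proof of Theorem~\ref{thm:LDI}]
(i) Choose $p:=2(1+y)^2$ and $\eps:=(1+y)^{2q-2}/(4\Delta^2)\leq1/4$. Since
$K\Delta^2\leq q^{-3q}\leq4^{-q-1}$, we have $(2p)^{q-1}K\leq\eps/4$. Thus
$R(\eps)\leq\eps e^{-p}$ by Lemma~\ref{lem:moment}. On the other hand,
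\eqref{eq:mills} gives
$$
\Psi(y/\sqrt{1\pm\eps})\geq\Psi(\sqrt2y)\geq\varphi(\sqrt2y+1)
\geq(2\pi)^{-1/2}e^{-(1+y)^2}\geq e^{-p}\,.
$$
So the error terms in \eqref{eq:sandwich} can be absorbed, and
$$
\frac{1-2\eps}{1+\eps}\,\Psi(y/\sqrt{1-\eps})\leq\PP(Y\geq y)\leq
\frac{1+2\eps}{1-\eps}\,\Psi(y/\sqrt{1+\eps})\,.
$$
The logarithms of the two fractions are at most $5\eps$ in absolute value.
Moreover, $|y/\sqrt{1\pm\eps}-y|\leq\eps y$, and $|(\log\Psi)'|\leq1+2y$ on
$[0,2y]$ by \eqref{eq:mills}. Hence
$$
\bigg|\log\frac{\PP(Y\geq y)}{\Psi(y)}\bigg|\leq5\eps+\eps y(1+2y)
\leq5\eps(1+y)^2=\frac54\,\frac{(1+y)^{2q}}{\Delta^2}\,.
$$
The second inequality in (i) follows from
$(1+y)^{2q-3}\leq\Delta^{(2q-3)/(q-1)}$ and $(1+y)^3\leq4(1+y^3)$.

(ii) Put $m:=\frac14\min\{y^2,(z\Delta)^{2/q}\}$. The claim is trivial for
$m\leq\log2$, so we assume that $m>\log2$ and show that $\PP(Y\geq y)\leq e^{-m}$.
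Choose $p:=4m>2$ and $b:=y^2/p\geq1$. From $p^q\leq z^2\Delta^2=q!\,pb\Delta^2$ and
$2^{q-1}\leq q!\leq q^{q-1}$ we obtain
$$
(2p)^{q-1}K\leq2^{q-1}q!\,q^{-3q}\,b\leq q^{-q-2}\,b\leq b/16\,.
$$
For $v:=9b/8\geq1+b/8$, Lemma~\ref{lem:moment} now yields
$$
\EE(\tau-v)_+\leq R(b/8)\leq\frac b8\,2^{-p}\leq\frac b8\,e^{-m}\,.
$$
Let $u:=3y/4$, so that $u^2/(2v)=m$. The random variable $Y(Y-u)_+$ is
non-negative, and it is at least $y^2/4=mb$ if $Y\geq y$. Using \eqref{eq:stein}
with $f(x)=(x-u)_+$, and then \eqref{eq:comparison} and \eqref{eq:mills}, we get
$$
mb\,\PP(Y\geq y)\leq\EE[Y(Y-u)_+]=\EE[\tau\one\{Y\geq u\}]
\leq\frac v2\,e^{-m}+\frac b8\,e^{-m}=\frac{11}{16}\,b\,e^{-m}\,.
$$
Since $11/16<\log2<m$, this is the desired bound.
\end{proof}

It remains to verify that the range of scales is optimal.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By orthonormality, $\|h_n\|=1$ and $\|h_n\otimes_rh_n\|^2=2n^2/(n^2+n)^2$ for
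$r=1,\ldots,q-1$, which gives the value of $K_n$. The condition is sufficient by
Theorem~\ref{thm:MDP}. If it fails, there is a constant $c>0$ such that
$\sqrt{n+1}\leq c\,a_n^{q-1}$ along a subsequence. Write
$$
F_n=\frac{H_q(X(e_0))}{\sqrt{n+1}}+S_n\,.
$$
Here $S_n$ is independent of $X(e_0)$, and $\PP(S_n\geq0)\to1/2$ by the classical
central limit theorem. Fix $t>0$. Since $H_q(x)\geq x^q/2$ for large $x$, all large
$n$ in the subsequence satisfy
$$
\PP(F_n\geq a_nt)\geq\PP(S_n\geq0)\,\PP\big(H_q(X(e_0))\geq ct\,a_n^q\big)
\geq\tfrac13\,\Psi\big((2ct)^{1/q}a_n\big)\,.
$$
Thus $\limsup_{n\to\infty}a_n^{-2}\log\PP(F_n\geq a_nt)\geq-\frac12(2ct)^{2/q}$.
For large $t$ the right-hand side exceeds $-t^2/(2q!)$, so the upper bound of the
MDP fails for the closed set $[t,\infty)$.
\end{proof}

\end{document}
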